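\documentclass[12pt,letterpaper]{amsart}
\usepackage{mathpazo,amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rp}{\mathcal{R}^+}
\newcommand{\tR}{\tilde{R}_\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Mult}{Mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[One-loop exactness and the index on K\"ahler manifolds]
{Short proofs of one-loop exactness and the cochain level index formula
on K\"ahler manifolds}
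\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Li extended Kapranov's connection on a K\"ahler manifold to a
Fedosov connection, showed that its BV quantization is one-loop exact, and
identified the index density with an explicit differential form. We give short,
self-contained proofs of these three theorems. Flatness follows directly from the
Bianchi identity. The index density is computed by a degree count, which leaves
only directed cycles, and one integration by parts in the odd variables.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic index theorem of Fedosov \cite{Fedbook} and Nest--Tsygan \cite{NT}
computes the trace of the function $1$ in a deformation quantization. The trace can
be written using integrals over configurations of points on a circle \cite{FFS},
and these are the Feynman integrals of a Batalin--Vilkovisky (BV) quantization
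\cite{GLL}. In general they give the index only up to an exact form. Chan, Leung and
Li \cite{CLL} found that on a K\"ahler manifold $(X,\omega)$ a suitable Fedosov
connection gives the index form itself (see also their survey \cite{CLL2}). The
purpose of this paper is to reprove their three main theorems by a shorter route.

The first theorem provides the connection. Kapranov's $L_\infty$ structure
\cite{Kapranov} is encoded in a connection $D_K$ on the holomorphic Weyl bundle
$\W_X$, which sits inside the complexified Weyl bundle $\W_{X,\C}$ with its Wick
product $\star$.

\begin{thm}[=Theorem \ref{thm:fedosov}]\label{intro:1}
For every closed $\alpha\in\hbar\A^{1,1}_X[[\hbar]]$ there is an
$I\in\A_X^{0,1}(\W_{X,\C})$ with
\begin{equation}\label{eq:fedosov}
\nabla I-\delta I+\tfrac1\hbar I\star I+R_\nabla=\alpha
\end{equation}
such that the flat connection $D=\nabla-\delta+\frac1\hbar[I,-]_\star$ restricts to
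$D_K$ on $\W_X$.
\end{thm}

Write $D=\nabla+\frac1\hbar[\gamma,-]_\star$ as in \eqref{eq:gamma} below, and put
$\omega_\hbar=-\omega+\alpha$. The other two theorems concern this particular
$\gamma$. The polarized propagator turns it into an effective action
$\gamma_\infty$, and $e^{\tR/2\hbar}e^{\gamma_\infty/\hbar}$ is the canonical
solution of the quantum master equation (QME).

\begin{thm}[=Theorem \ref{thm:oneloop}]\label{intro:2}
Every connected graph with two or more loops has Feynman weight zero. Thus
$\gamma_\infty$ is a sum over trees and one-loop graphs.
\end{thm}

\begin{thm}[=Theorem \ref{thm:index} \& Corollary \ref{cor:index}]\label{intro:3}
As differential forms,
\[
\sigma\Big(e^{\hbar\iota_\Pi}\big(e^{\tR/2\hbar}e^{\gamma_\infty/\hbar}\big)\Big)
=\hat A(X)\,e^{-\frac{\omega_\hbar}{\hbar}+\frac12\tr\Rp}
=\Td(X)\,e^{-\frac{\omega_\hbar}{\hbar}+\tr\Rp}.
\]
If $X$ is compact, the integral of this form is the algebraic index $\Tr(1)$.
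\end{thm}

The proof of Theorem \ref{intro:1} in \cite{CLL} starts from Kapranov's theorem,
transports it to $\W_{X,\C}$ through a Lie algebra homomorphism, and then adds
$\alpha$ using local potentials and a description of flat sections. Yau's version
with bundle coefficients \cite{Yau} also builds on Kapranov's theorem. We write down
the same $I$ in one formula and check \eqref{eq:fedosov} by Fedosov's Bianchi
identity argument \cite{Fed}, run with the holomorphic half of his homotopy
operator. Kapranov's $L_\infty$ relations come out as a consequence (for another
approach to them see \cite{LSX}). Theorem \ref{intro:2} then follows from the count
used in \cite{CLL}, which goes back to Costello \cite{Costello}. That count was
already short, and the saving is in its input.

The largest saving is in Theorem \ref{intro:3}. The proof in \cite{CLL} sorts graphs
with three kinds of edges and four kinds of vertices, excludes several families of
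trees and wheels, cancels two further families against each other, and quotes
\cite{GG} for the $\hat A$ genus. We treat the even and the odd fiber variables one
after the other. For the even variables, every vertex has at least as many outgoing
as incoming edges, so a connected graph without tails is a point or a directed
cycle. For the odd variables, an integration by parts shows that the contraction
simply replaces $dy$ by $-dz$ and multiplies by a determinant.

Reducing to cycles for first order operators, and summing the cycles by Fourier
series, are ideas from the local Riemann--Roch computation of
Feigin--Felder--Shoikhet \cite{FFS}; see also \cite{GG}. A different proof of the
index theorem for Wick type star products, by heat kernels, is due to Karabegov
\cite{Karabegov}.

Sections \ref{sec:2} and \ref{sec:3} contain the proofs. They use no result of
\cite{CLL} or \cite{Kapranov}. Appendix \ref{app} recalls, with proofs, why the QME
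holds and why $\Tr$ is a trace; it is needed only to interpret the formulas.

\section{From Bianchi to Fedosov}\label{sec:2}

In Section \ref{sec:prelim} we fix fiber coordinates in which the Wick product has
constant coefficients. In Section \ref{sec:flat} we solve the Fedosov equation.

\subsection{Preliminaries on the Weyl bundle}\label{sec:prelim}

Let $n=\dim_\C X$, write $\omega=\omega_{i\bar j}dz^i\wedge d\bar z^j$, and let
$\nabla$ be the Levi-Civita connection. Sections of $\W_{X,\C}$ are formal power
series in $\hbar$ and the fiber coordinates $y^i,\bar y^j$. Sections of $\W_X$ are
those not involving $\bar y$. We replace $\bar y$ by
\[
p_i:=\omega_{i\bar j}\bar y^j .
\]
Since $\omega$ is parallel, $\nabla$ acts on $p_i$ as it does on $\pa/\pa z^i$. The
Wick product is
\[
a\star b=\Mult\, e^{-\hbar\,\pa_{y^i}\otimes\pa_{p_i}}(a\otimes b),
\]
where $\Mult$ is ordinary multiplication. All commutators are graded.

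Define the matrix of $2$-forms $\Rp=(R^m_k)$ by
\[
\nabla^2y^m=R^m_k\,y^k,\qquad R^m_k=R^m_{i\bar jk}\,dz^i\wedge d\bar z^j .
\]
Because $X$ is K\"ahler, $R^m_{i\bar jk}$ is symmetric in $i,k$, and so
\begin{equation}\label{eq:sym}
R^m_k\wedge dz^k=0 .
\end{equation}
The curvature of $TX$ is $-\Rp$. Omitting factors of $2\pi\sqrt{-1}$, we therefore
have
\[
\hat A(X)=\det\frac{\Rp/2}{\sinh(\Rp/2)},\qquad
\Td(X)=\det\frac{\Rp}{e^{\Rp}-1}=\hat A(X)\,e^{-\frac12\tr\Rp}.
\]

Let $\delta=\delta'+\delta''$ with $\delta'=dz^i\pa_{y^i}$ and
$\delta''=d\bar z^j\pa_{\bar y^j}$, and split $\nabla=\nabla'+\nabla''$ into its
$(1,0)$ and $(0,1)$ parts. Put
\[
\tau=p_i\,dz^i-\omega_{i\bar j}\,y^id\bar z^j,\qquad R_\nabla=R^m_k\,y^kp_m .
\]
Both have degree at most one in $y$ and in $p$, so their Wick products with anything
stop at first order in $\hbar$. This gives
\[
\delta=\tfrac1\hbar[\tau,-]_\star,\qquad \tfrac1\hbar\,\tau\star\tau=-\omega,\qquad
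\nabla^2=\tfrac1\hbar[R_\nabla,-]_\star .
\]
Also $\nabla\tau=0$ since $\nabla$ is torsion-free, and $\nabla R_\nabla=0$ by the
second Bianchi identity. For any $I\in\A^1_X(\W_{X,\C})$ set
\begin{equation}\label{eq:gamma}
\gamma=I-\tau,\qquad
D=\nabla+\tfrac1\hbar[\gamma,-]_\star=\nabla-\delta+\tfrac1\hbar[I,-]_\star ,
\end{equation}
and
\[
\Omega=\nabla\gamma+\tfrac1\hbar\gamma\star\gamma+R_\nabla
=\nabla I-\delta I+\tfrac1\hbar I\star I+R_\nabla-\omega .
\]
Then $D^2=\frac1\hbar[\Omega,-]_\star$, and \eqref{eq:fedosov} says that
$\Omega=\omega_\hbar$. For every $I$ we have the Bianchi identity
\begin{equation}\label{eq:bianchi}
D\Omega=0,
\end{equation}
because $\nabla\Omega=\frac1\hbar[R_\nabla+\nabla\gamma,\gamma]_\star
=-\frac1\hbar[\gamma,\Omega]_\star$.

\subsection{Solving the Fedosov equation}\label{sec:flat}

Let $\kappa=(\delta^{1,0})^{-1}$ be the operator which acts as
$\frac1r\,y^i\iota_{\pa/\pa z^i}$ on terms of total degree $r>0$ in $y$ and $dz$,
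and as $0$ if $r=0$. Let $\pi$ set $y$ and $dz$ to zero. Euler's identity gives
\begin{equation}\label{eq:homotopy}
\delta'\kappa+\kappa\delta'=1-\pi .
\end{equation}

\begin{lem}\label{lem:unique}
If $b\in\A_X^\bullet(\W_{X,\C})$ satisfies $(\nabla'-\delta')b=0$, $\kappa b=0$ and
$\pi b=0$, then $b=0$.
\end{lem}
\begin{proof}
By \eqref{eq:homotopy}, $b=\kappa\delta'b=\kappa\nabla'b$, and $\kappa\nabla'$
raises the degree in $y$.
\end{proof}

Kapranov's tensors are $R_2^*=\kappa(R^m_ky^k\otimes\pa_{z^m})$ and
$R^*_{r+1}=\kappa\nabla'R^*_r$. Write $\sum_{r\ge2}R_r^*=v^m\otimes\pa_{z^m}$. By
definition,
\[
D_K=\nabla-\delta'+v^m\pa_{y^m}\quad\text{on }\W_X .
\]

\begin{thm}\label{thm:fedosov}
Let $\alpha=\alpha_{i\bar j}dz^i\wedge d\bar z^j\in\hbar\A^{1,1}_X[[\hbar]]$ be
closed. Then
\[
I:=\sum_{r\ge0}(\kappa\nabla')^r\kappa\,(R_\nabla-\alpha)\in\A_X^{0,1}(\W_{X,\C})
\]
solves \eqref{eq:fedosov}. The connection $D$ is flat, and $D|_{\W_X}=D_K$.
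\end{thm}

\begin{proof}
The contribution of $R_\nabla$ to $I$ is $v^mp_m$, and that of $\alpha$ does not
involve $p$. Thus
\begin{equation}\label{eq:shape}
\begin{gathered}
I=v^m(y)\,p_m+J(y),\\
v^m=\tfrac12R^m_{i\bar jk}\,y^iy^k\,d\bar z^j+O(y^3),\qquad
J=-\alpha_{i\bar j}\,y^i\,d\bar z^j+O(y^2).
\end{gathered}
\end{equation}
Hence $\frac1\hbar[I,-]_\star=v^m\pa_{y^m}$ on $\W_X$, which gives $D|_{\W_X}=D_K$.

It remains to show that $\Omega-\omega_\hbar$ vanishes. Its only components have
types $(1,1)$ and $(0,2)$:
\[
C_{11}=\nabla'I-\delta'I+R_\nabla-\alpha,\qquad
C_{02}=\nabla''I-\delta''I+\tfrac1\hbar I\star I .
\]
By \eqref{eq:bianchi} and $d\omega_\hbar=0$ we have $D(C_{11}+C_{02})=0$. The
$(1,0)$ part of $D$ is $\nabla'-\delta'$.

In type $(2,1)$ this reads $(\nabla'-\delta')C_{11}=0$, and $\pi C_{11}=0$ by type.
The definition of $I$ gives $\kappa(\nabla'I+R_\nabla-\alpha)=I$. Since
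$\kappa I=\pi I=0$, \eqref{eq:homotopy} gives $\kappa\delta'I=I$. So
$\kappa C_{11}=0$, and $C_{11}=0$ by Lemma \ref{lem:unique}.

In type $(1,2)$ we now get $(\nabla'-\delta')C_{02}=0$, and $\kappa C_{02}=0$ by
type. By \eqref{eq:shape}, each of $\nabla''I$, $\delta''I$ and
$\frac1\hbar I\star I=-\pa_{y^m}I\wedge v^m$ vanishes at $y=0$. So $\pi C_{02}=0$,
and $C_{02}=0$ by Lemma \ref{lem:unique}.
\end{proof}

\begin{rmk}
Any other representative $\alpha+d\beta$ of the class $[\alpha]$, with
$\beta\in\hbar\A^1_X[[\hbar]]$, is covered too: $I+\beta$ solves the corresponding
equation and defines the same $D$.
\end{rmk}

\section{From Fedosov to Todd}\label{sec:3}

From now on $\gamma=I-\tau$ with $I$ as in Theorem \ref{thm:fedosov}. Section
\ref{sec:bv} defines $\gamma_\infty$, Section \ref{sec:oneloop} proves one-loop
exactness, and Section \ref{sec:index} computes the index density.

\subsection{The effective action}\label{sec:bv}

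The BV bundle is obtained from $\W_{X,\C}$ by adjoining the fiber differentials
$\eta^i=dy^i$ and $\xi_i=dp_i$. These are odd, and they anticommute with $1$-forms
on $X$. Put
\[
d_f=\eta^i\pa_{y^i}+\xi_i\pa_{p_i},\qquad
\iota_\Pi=\pa_{\eta^i}\pa_{\xi_i},\qquad
\tR=R^m_k\,\xi_m\eta^k ,
\]
and let $\sigma$ set $y,p,\eta,\xi$ to zero. The vertex of the theory is the even
element $S:=-d_f\gamma$. It is obtained by applying $d_f$ to the coefficients of the
$1$-form $\gamma$, with $dz,d\bar z$ kept on the left, and is written $d_{TX}\gamma$
in \cite{CLL}.

\begin{defn}\label{def:gammainfty}
Let $\T=\mathbb R/\mathbb Z$, and let $g(\theta)=-\theta$ for $0<\theta<1$, extended
periodically. On a tensor product whose $a$-th factor is placed at $\theta_a\in\T$,
the \emph{polarized propagator} is
\[
\pa_P=\sum_{a\ne b}g(\theta_a-\theta_b)\,\pa^{(a)}_{y^i}\pa^{(b)}_{p_i},
\]
where a superscript indicates the factor being differentiated. Define
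$\gamma_\infty$ by
\begin{equation}\label{eq:Z}
e^{\gamma_\infty/\hbar}=\sum_{k\ge0}\frac1{k!\,\hbar^k}
\int_{\T^k}\Mult\,e^{\hbar\pa_P}\big(S^{\otimes k}\big)\,d\theta_1\cdots d\theta_k .
\end{equation}
\end{defn}

The sum stops at $k=2n$, since $S$ is a $1$-form on $X$. This is the definition of
\cite{CLL} written out. The two coefficients $\frac12\pm P(\theta_a,\theta_b)$ of
the propagator there equal $-g(\pm(\theta_a-\theta_b))$, and
$\omega^{i\bar j}\pa_{\bar y^j}=-\pa_{p_i}$. The compactified configuration space
used there differs from $\T^k$ by a null set.

\begin{rmk}[Signs]
Our $\Rp$ is the matrix with which \cite{CLL} computes $R_\nabla$ and $\Td(X)$. The
formula for $\gamma$ is printed there as $I+\tau$, but the Fedosov equation requires
$I-\tau$. Koszul signs are left implicit there, and $\tR$ and $\iota_\Pi$ appear
with signs opposite to ours. This amounts to letting forms on $X$ commute with
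$\eta,\xi$. Indeed, consider elements whose degree $q$ in $\eta,\xi$ equals their
form degree. On these, multiplication by $(-1)^{q(q-1)/2}$ carries that product to
ours, fixes $S$, and reverses the signs of both $\tR$ and $\iota_\Pi$. So Theorem
\ref{thm:index} is the identity stated in \cite{CLL}. Appendix \ref{app} confirms
that the QME holds with our signs.
\end{rmk}

\subsection{One-loop exactness}\label{sec:oneloop}

Expand $e^{\hbar\pa_P}$ in \eqref{eq:Z}. The terms are indexed by directed graphs
$G$ on $\{1,\dots,k\}$ with $m_{ab}\ge0$ edges $a\to b$ for each $a\ne b$. The
\emph{weight} of $G$ is
\[
w(G)=\int_{\T^k}\Mult\prod_{a\ne b}\frac1{m_{ab}!}
\Big(g(\theta_a-\theta_b)\,\pa^{(a)}_{y^i}\pa^{(b)}_{p_i}\Big)^{m_{ab}}
\big(S^{\otimes k}\big)\,d\theta_1\cdots d\theta_k .
\]
Thus \emph{an outgoing edge differentiates a vertex in $y$, and an incoming edge
differentiates it in $p$}. Weights are even, unchanged by relabeling, and
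multiplicative under disjoint union. A connected graph with $k$ vertices and $e$
edges has $b_1(G)=e-k+1$ loops, so the exponential formula gives
\begin{equation}\label{eq:connected}
\gamma_\infty=\sum_{k\ge1}\frac1{k!}\
\sum_{G\text{ connected on }\{1,\dots,k\}}\hbar^{b_1(G)}\,w(G).
\end{equation}
The weights $W_{\mathcal G}(P,d_{TX}\gamma)$ of \cite{CLL} are obtained, up to
symmetry factors, by summing over the orientations of the edges and keeping a
prescribed homogeneous part of $S$ at each vertex. The next proof applies to each
such term separately.

\begin{thm}\label{thm:oneloop}
If $G$ is connected and $b_1(G)\ge2$, then $w(G)=0$. Hence only trees and one-loop
graphs contribute to \eqref{eq:connected}.
\end{thm}
\begin{proof}
By \eqref{eq:shape}, $S$ has degree at most one in $p$. So if $w(G)\neq0$, every
vertex has at most one incoming edge. Then $e\le k$, that is, $b_1(G)\le1$.
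\end{proof}

\subsection{The index density}\label{sec:index}

The operator $\iota_\Pi$ does not involve $y$ or $p$, so we may set $y=p=0$ in
$\gamma_\infty$ before applying it. Introduce the even nilpotent elements
\[
\psi^{i\bar j}=d\bar z^j\,\eta^i,\qquad
A=(\omega_{i\bar j}-\alpha_{i\bar j})\,\psi^{i\bar j},\qquad
M^m_k=R^m_{i\bar jk}\,\psi^{i\bar j}.
\]
The substitution $\psi^{i\bar j}\mapsto dz^i\wedge d\bar z^j$ sends $A$ to
$-\omega_\hbar$ and the matrix $M$ to $\Rp$.

\begin{lem}[Even variables]\label{lem:even}
We have
\[
e^{\gamma_\infty/\hbar}\big|_{y=p=0}
=e^{(A-dz^m\xi_m)/\hbar}\,\det\frac{M}{1-e^{-M}}\,\det\big(1+\tfrac12M\big)^{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:shape} and the symmetry of $R^m_{i\bar jk}$,
\[
S=(A-dz^m\xi_m)+M^m_k\,y^kp_m+(\text{monomials with }\deg_y>\deg_p).
\]
Suppose $w(G)|_{y=p=0}\ne0$. A vertex with $r$ outgoing and $s$ incoming edges picks
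out the part of $S$ with $\deg_y=r$ and $\deg_p=s$, so $r\ge s$. Summed over all
vertices, both $r$ and $s$ give the number of edges. Therefore $r=s$ at every
vertex, and the common value is $0$ or $1$. If $G$ is connected, it is thus a single
vertex or a directed cycle of length $k\ge2$.

The single vertex has weight $A-dz^m\xi_m$. There are $(k-1)!$ directed cycles on
$\{1,\dots,k\}$, each of weight $c_k\tr M^k$, where
\[
c_k=\int_{\T^k}g(\theta_1-\theta_2)\cdots g(\theta_k-\theta_1)\,
d\theta_1\cdots d\theta_k .
\]
So \eqref{eq:connected} becomes
\[
\gamma_\infty\big|_{y=p=0}=A-dz^m\xi_m+\hbar\sum_{k\ge2}\frac{c_k}{k}\tr M^k .
\]
The Fourier coefficients of $g$ are $\hat g(0)=-\frac12$ and
$\hat g(l)=(2\pi\sqrt{-1}\,l)^{-1}$ for $l\neq0$, and
$c_k=\sum_{l\in\mathbb Z}\hat g(l)^k$ for $k\ge2$. By the product formula for
$\sinh$,
\[
\sum_{k\ge2}\frac{c_k}{k}x^k
=\frac x2-\log\Big(1+\frac x2\Big)-\sum_{l\ge1}\log\Big(1+\frac{x^2}{4\pi^2l^2}\Big)
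=\log\frac{x}{(1-e^{-x})(1+x/2)} .
\]
Put $x=M$, take the trace and exponentiate.
\end{proof}

Write $E=\sigma\circ e^{\hbar\iota_\Pi}$. This map is even and
$\A_X^\bullet$-linear.

\begin{lem}[Odd variables]\label{lem:odd}
Let $N=\frac12\tR-dz^m\xi_m$, and let $\Phi$ be a polynomial whose coefficients are
functions on $X$, possibly depending on $\hbar$. Then
\[
E\big(e^{N/\hbar}\,\Phi(\psi^{i\bar j})\big)
=\det\big(1+\tfrac12\Rp\big)\,\Phi(dz^i\wedge d\bar z^j).
\]
\end{lem}

\begin{proof}
From $[\iota_\Pi,\eta^m]=-\pa_{\xi_m}$ we get the integration by parts formula
$E(\eta^ma)=-\hbar E(\pa_{\xi_m}a)$. Take $a=e^{N/\hbar}\Phi(\psi)$. Since
$N=\xi_m(\frac12R^m_k\eta^k+dz^m)$ and $\Phi(\psi)$ does not involve $\xi$,
\[
E(\eta^ma)+\tfrac12R^m_k\,E(\eta^ka)=-dz^m\,E(a).
\]
The matrix $1+\frac12\Rp$ is invertible, and it fixes the vector $(dz^m)$ by
\eqref{eq:sym}. Hence $E(\eta^ma)=-dz^mE(a)$, and so
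$E(\psi^{i\bar j}a)=dz^i\wedge d\bar z^j\,E(a)$. By induction on the degree of
$\Phi$, it remains to treat $\Phi=1$.

The map $E$ kills monomials with unequal numbers of $\xi$'s and $\eta$'s, so
$E(e^{N/\hbar})=E(e^{\tR/2\hbar})$. Moreover
$E(\xi_{m_1}\eta^{k_1}\cdots\xi_{m_r}\eta^{k_r})=\hbar^r\det(\delta^{k_a}_{m_b})$.
Thus $E(e^{\tR/2\hbar})$ is the sum of all principal minors of $\frac12\Rp$, which
is $\det(1+\frac12\Rp)$.
\end{proof}

\begin{thm}\label{thm:index}
We have
\[
\sigma\Big(e^{\hbar\iota_\Pi}\big(e^{\tR/2\hbar}e^{\gamma_\infty/\hbar}\big)\Big)
=\hat A(X)\,e^{-\frac{\omega_\hbar}{\hbar}+\frac12\tr\Rp}
=\Td(X)\,e^{-\frac{\omega_\hbar}{\hbar}+\tr\Rp}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:even}, the left side is $E(e^{N/\hbar}\Phi)$ with
\[
\Phi=e^{A/\hbar}\det\frac{M}{1-e^{-M}}\,\det\big(1+\tfrac12M\big)^{-1}.
\]
By Lemma \ref{lem:odd}, this equals
$e^{-\omega_\hbar/\hbar}\det\frac{\Rp}{1-e^{-\Rp}}$. Finally,
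$\frac{x}{1-e^{-x}}=\frac{x/2}{\sinh(x/2)}\,e^{x/2}=\frac{x}{e^x-1}\,e^x$.
\end{proof}

Let $B=\sigma\circ(\hbar\iota_\Pi)^n/n!$ be the Berezin integral, normalized to
include the factor $\hbar^n$. For compact $X$, the algebraic index is the
correlation function of $1$, namely
$\Tr(1)=\int_XB(e^{\tR/2\hbar}e^{\gamma_\infty/\hbar})$.

\begin{cor}\label{cor:index}
If $X$ is compact, then
\[
\Tr(1)=\int_X\hat A(X)\,e^{-\frac{\omega_\hbar}{\hbar}+\frac12\tr\Rp}
=\int_X\Td(X)\,e^{-\frac{\omega_\hbar}{\hbar}+\tr\Rp}.
\]
\end{cor}
\begin{proof}
In every term of $e^{\tR/2\hbar}e^{\gamma_\infty/\hbar}$, the form degree equals the
degree in $\eta,\xi$. So $B$ and $E$ give the same $2n$-form.
\end{proof}

\appendix
\section{The master equation and the trace property}\label{app}

Nothing above depends on this appendix. The argument is the Stokes argument of
\cite{FFS,GLL}, with the correction by $\tR$ found in \cite{CLL}. The BV
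differential is
\[
Q=\nabla+\hbar\Delta+\tfrac1\hbar d_fR_\nabla,\qquad
\Delta=\pa_{p_i}\pa_{\eta^i}-\pa_{y^i}\pa_{\xi_i}.
\]
Let $Z(u)$ be the right side of \eqref{eq:Z} with $u\otimes S^{\otimes k}$ in place
of $S^{\otimes k}$, where $u$ is placed at $\theta_0=0$. Define $Z(u;u')$ in the
same way from $u\otimes u'\otimes S^{\otimes k}$, integrating also over the position
of $u'$. Note that $Z(1)=e^{\gamma_\infty/\hbar}$.

\begin{prop}\label{prop:qme}
For every section $O$ of $\W_{X,\C}$,
\[
Q\big(e^{\tR/2\hbar}Z(O)\big)=e^{\tR/2\hbar}Z(DO).
\]
The case $O=1$ is the QME $Q(e^{\tR/2\hbar}e^{\gamma_\infty/\hbar})=0$.
\end{prop}

\begin{proof}
Let $T_b$ be $O\otimes S^{\otimes k}$ with the $b$-th $S$ replaced by $\gamma$. We
have $\pa_\eta S=-\pa_y\gamma$ and $\pa_\xi S=-\pa_p\gamma$, and $g'=-1$ away from
$0$. So, off the diagonals,
\begin{align*}
\hbar\Delta\Mult e^{\hbar\pa_P}(O\otimes S^{\otimes k})
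&=\hbar\sum_{b\ge1}\sum_{a\ne b}\Mult e^{\hbar\pa_P}
\big(\pa^{(a)}_{y^i}\pa^{(b)}_{p_i}-\pa^{(b)}_{y^i}\pa^{(a)}_{p_i}\big)T_b\\
&=\sum_{b\ge1}\frac{\pa}{\pa\theta_b}\Mult e^{\hbar\pa_P}T_b .
\end{align*}
Integrating in $\theta_b$ leaves the values at $\theta_b=\theta_a-0$ minus those at
$\theta_b=\theta_a+0$. Since $g(-0)=-1$ and $g(+0)=0$, the $a$-th factor $u$ merges
with $\gamma$ into $\gamma\star u$ and $u\star\gamma$ respectively. Hence
\[
\hbar\Delta Z(O)=\tfrac1\hbar Z([\gamma,O]_\star)
+\tfrac1{\hbar^2}Z(O;[\gamma,S]_\star).
\]
Also $\nabla Z(O)=Z(\nabla O)+\frac1\hbar Z(O;\nabla S)$. Applying $d_f$ to
$\Omega=\omega_\hbar$ gives $\nabla S+\frac1\hbar[\gamma,S]_\star=-d_fR_\nabla$, so
\[
(\nabla+\hbar\Delta)Z(O)=Z(DO)-\tfrac1\hbar Z(O;d_fR_\nabla).
\]
The element $d_fR_\nabla=R^m_k(\eta^kp_m+y^k\xi_m)$ is linear in $(y,p)$, so it
meets at most one edge. As $\int_\T g=-\frac12$,
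\[
Z(O;d_fR_\nabla)=\big(d_fR_\nabla-\tfrac\hbar2K\big)Z(O),\qquad
K:=R^m_k(\eta^k\pa_{y^m}+\xi_m\pa_{p_k}).
\]
Thus $(Q-\frac12K)Z(O)=Z(DO)$. Finally, $\nabla\tR=0$ and the Leibniz rule give
$e^{-\tR/2\hbar}\,Q\,e^{\tR/2\hbar}=Q-\frac12K$.
\end{proof}

By Fedosov's theorem (\cite[Theorem 3.3]{Fed}; see \cite{BW} for the Wick product),
each $f\in C^\infty(X)[[\hbar]]$ equals $\sigma(O_f)$ for a unique section $O_f$
with $DO_f=0$. The star product is $f\star_\alpha h=\sigma(O_f\star O_h)$. For
compact $X$, the correlation function of $f$ is
$\Tr(f)=\int_XB(e^{\tR/2\hbar}Z(O_f))$.

\begin{cor}
We have $\Tr(f\star_\alpha h)=\Tr(h\star_\alpha f)$ and
$\hbar^n\Tr(f)=\int_Xf\,\omega^n/n!+O(\hbar)$.
\end{cor}

\begin{proof}
First, $BQ=dB$. Indeed, $B$ is parallel, the image of $\Delta$ has no term of top
degree in $\eta,\xi$, and $d_fR_\nabla$ vanishes at $y=p=0$.

Let $\epsilon$ be an odd parameter. Since $DO_h=0$, the odd element
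$\gamma+\epsilon O_h$ also satisfies $\Omega=\omega_\hbar$, which is all that the
proof of Proposition \ref{prop:qme} uses. Its connection sends $O_f$ to
$\frac\epsilon\hbar[O_h,O_f]_\star$. Applying the proposition and then $B$ shows
that $B(e^{\tR/2\hbar}Z([O_h,O_f]_\star))$ is exact. This is the trace property.

A term of the integrand of $\Tr(f)$ with $j$ factors $\tR$, $k$ factors $S$ and $e$
edges has $2j+k=2n$. Its order in $\hbar$ is at least $n-j-k+e=-n+j+e$. So the
leading term has $j=e=0$ and is $f$ times the leading term for $f=1$, which is
$\hbar^{-n}\omega^n/n!$ by Theorem \ref{thm:index}.
\end{proof}

\end{document}
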